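\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\capa}{\mathrm{cap}_{s,p}}
\DeclareMathOperator*{\esssup}{esssup}

\title[A short proof of nonlocal capacitary estimates]{A short proof of the capacitary estimates for nonlocal Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
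For equations of fractional $p$-Laplace type with measurable kernels, Kim, Lee, and Weidner showed that a boundary H\"older estimate is equivalent to a capacity density condition, and they bounded the modulus of continuity in terms of the Wiener integral. We give a short, self-contained proof of both results. The estimates follow from one Caccioppoli inequality, used three times, and a one-step recursion between consecutive scales. The converse implication needs only one solution in one ball.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary behavior of solutions to equations driven by the operator
\begin{equation*}
\mathcal{L}u(x) = 2\,\mathrm{p.v.} \int_{\R^n} |u(x)-u(y)|^{p-2} (u(x)-u(y)) k(x, y) \d y.
\end{equation*}
Here $n\geq1$, $0<s<1<p<\infty$, and $k$ is a symmetric measurable kernel such that, for some $\Lambda\geq1$,
\begin{equation}\label{eq-k}
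\Lambda^{-1}|x-y|^{-n-sp} \leq k(x, y) \leq \Lambda|x-y|^{-n-sp}.
\end{equation}
For an open set $\Omega\subset\R^n$, a point $x_0\in\partial\Omega$, and a radius $R>0$, the problem under study is
\begin{equation}\label{eq-DP}
\left\{
\begin{aligned}
\mathcal{L}u &=0 &&\text{in }\Omega \cap B_R(x_0), \\
u &=g &&\text{in } B_R(x_0) \setminus \Omega.
\end{aligned}
\right.
\end{equation}
The complement of $\Omega$, the datum, and the solution are measured by
\begin{gather*}
\Theta_{x_0}(r) \coloneqq \left(\frac{\capa(\overline{B_{r}(x_0)} \setminus \Omega, B_{2r}(x_0))}{r^{n-sp}} \right)^{\frac{1}{p-1}}, \qquad
\omega_g(r;x_0)\coloneqq\sup_{\overline{B_r(x_0)}\setminus\Omega}|g-g(x_0)|,\\
\mathcal{A}_f(R; x_0) \coloneqq R^{-n/p} \|f\|_{L^p(\Omega \cap B_R(x_0))} + \Tail(f; x_0, R).
\end{gather*}
Sections~\ref{sec-prelim} and \ref{sec-local} contain the remaining definitions. The \emph{capacity density condition} at $x_0$, with radius $R$ and constant $\theta_0>0$, is the requirement
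\begin{equation}\label{eq-CDC}\tag{CDC}
\Theta_{x_0}(r) \geq \theta_0\quad\text{for all }0<r \leq R.
\end{equation}

Kim, Lee, and Weidner \cite{KLW26} proved that \eqref{eq-CDC} is exactly the condition under which H\"older continuity at $x_0$ passes from $g$ to $u$ with uniform bounds. Our purpose is to give a simpler proof of this theorem and of the quantitative estimates behind it.

\begin{theorem}\label{thm-CDC}
For $x_0\in\partial\Omega$, $R>0$, and $\kappa\in(0,1)$, the following two statements are equivalent.
\begin{enumerate}[\upshape(a)]
\item Condition \eqref{eq-CDC} holds at $x_0$ with radius $R$ and some constant $\theta_0>0$.
\item There is $\alpha_0\in(0,1)$ such that each $\alpha\in(0,\alpha_0]$ admits a constant $C$ with the following property. Whenever $g \in V^{s, p}(\Omega \cap B_R(x_0)) \cap C^\alpha(\overline{B_R(x_0)} \setminus \Omega)$ and $L\geq0$ satisfy
\begin{equation}\label{eq-g}
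\omega_g(r;x_0)\leq Lr^\alpha\quad\text{for all }0<r\leq R,
\end{equation}
every weak solution $u$ to \eqref{eq-DP} satisfies
\begin{equation}\label{eq-b}
\esssup_{\Omega\cap B_r(x_0)} |u-g(x_0)| \leq C\left(LR^{\alpha}+\mathcal{A}_{u-g(x_0)}(R; x_0) \right) \left( \frac{r}{R} \right)^\alpha \quad\text{for all }0<r \leq \kappa R.
\end{equation}
\end{enumerate}
More precisely, \textup{(a)} gives \textup{(b)} with $\alpha_0=\alpha_0(n,s,p,\Lambda,\theta_0)$ and $C=C(n,s,p,\Lambda,\kappa)$. Conversely, the property in \textup{(b)} for a single pair $(\alpha,C)$ gives \textup{(a)} with $\theta_0=\theta_0(n,s,p,\Lambda,\kappa,\alpha,C)$.
\end{theorem}

The exponent can be taken proportional to $\theta_0$.

\begin{theorem}[Boundary H\"older estimate]\label{thm-holder}
Assume \eqref{eq-CDC}, let $\alpha,\kappa\in(0,1)$, and let $g$ and $u$ be as in Theorem~\ref{thm-CDC}\textup{(b)}. Then, for all $0<r\leq\kappa R$,
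\begin{equation*}
\esssup_{\Omega\cap B_r(x_0)} |u-g(x_0)| \leq C\left(LR^{\alpha}+\mathcal{A}_{u-g(x_0)}(R; x_0) \right) \left( \frac{r}{R} \right)^{\min\{\alpha,c\theta_0\}},
\end{equation*}
where $c=c(n,s,p,\Lambda)>0$ and $C=C(n,s,p,\Lambda,\kappa)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm-holder} contains the three cases of \cite[Theorem~1.2]{KLW26}. Theorem~\ref{thm-CDC} is \cite[Theorem~1.1]{KLW26}, with three points made precise.
\begin{enumerate}[(i)]
\item There, \eqref{eq-b} is stated for $r\leq R$ and proved for $r<R/4$. It is false for $r=R$ (Example~\ref{ex-endpoint}), so we prove it for every $\kappa<1$.
\item The constant $\theta_0$ recovered from (b) depends on the constants in (b). The proof in \cite{KLW26} applies (b) in all smaller balls, whereas ours uses only the given radius $R$.
\item As in \cite{KLW26}, the pointwise values of $g$ outside $\Omega$ are understood to be its weak boundary values. This convention is written out in \eqref{eq-convention}; without it the estimates fail.
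\end{enumerate}
\end{remark}

For second-order equations, results of this kind go back to Maz'ya \cite{Maz70} and Gariepy and Ziemer \cite{GZ77}, and the converse direction was studied in \cite{Anc86,Aik02,AS06}. For nonlocal equations, H\"older estimates under a measure density condition were obtained in \cite{KKP16}, and the Wiener criterion in \cite{KLL23}; see also \cite{BBK26}. The fractional Laplacian was treated through the Caffarelli--Silvestre extension in \cite{Bjo24,Li25}, and related characterizations for Poisson problems appear in \cite{Har26}.

We deduce Theorem~\ref{thm-holder} from the following estimate, which makes no assumption on $\Omega$. It is \cite[Theorem~1.4]{KLW26}, and the corollary is \cite[Corollary~1.5]{KLW26}.

\begin{theorem}[Wiener modulus of continuity]\label{thm-main}
There are $c,C>0$, depending only on $n$, $s$, $p$, and $\Lambda$, such that if $g \in V^{s, p}(\Omega \cap B_R(x_0)) \cap C(\overline{B_R(x_0)} \setminus \Omega)$ and $u$ is a weak solution to \eqref{eq-DP}, then for all $0<r<R/4$,
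\begin{equation}\label{eq-main}
\begin{split}
\esssup_{\Omega\cap B_r(x_0)}|u-g(x_0)|
&\leq C\int_{4r}^R\exp\left(-c \int_{4r}^{\rho} \Theta_{x_0}(\tau)\frac{\mathrm{d} \tau}{\tau}\right) \omega_g(\rho; x_0)\Theta_{x_0}(\rho)\frac{\mathrm{d}\rho}{\rho}\\
&\quad + C\left(\omega_g(R;x_0)+\mathcal A_{u-g(x_0)}(R;x_0) \right)\exp\left(-c \int_{4r}^R \Theta_{x_0}(\tau)\frac{\mathrm{d} \tau}{\tau}\right).
\end{split}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor-main}
Under the hypotheses of Theorem~\ref{thm-main}, for all $0<r<R/4$,
\begin{equation*}
\esssup_{\Omega\cap B_r(x_0)}|u-g(x_0)|
\leq C \omega_g(R;x_0)+ C\mathcal A_{u-g(x_0)}(R;x_0)\exp\left(-c \int_{4r}^R \Theta_{x_0}(\tau)\frac{\mathrm{d} \tau}{\tau}\right).
\end{equation*}
\end{corollary}

The proof in \cite{KLW26} rests on local boundedness and a weak Harnack inequality up to the boundary, both obtained by Moser iteration in \cite[Section~3]{KLL23}, and on the energy estimates of \cite[Lemmas~4.1 and 4.2]{KLL23}. The tail is then split over annuli. This leads to a recursion involving all earlier scales, which is solved by a separate iteration lemma. We use none of these results. Our argument is simpler in two places.

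First, the capacitary estimate at one scale (Lemma~\ref{lem-cap-est}) comes from three choices of a convex function in a single Caccioppoli inequality. A truncation shows that $u$ is close to its supremum on a set of definite measure. A negative power then gives the one integral bound that is needed, at an exponent just above $p-1$. Adding a linear term to that power gives the capacity bound. The second step needs no Moser iteration, logarithmic estimate, or covering argument, because the long-range interactions on the left of the inequality absorb its right side.

Second, we never decompose the tail. The supremum of $u_+$ in a ball, plus a small multiple of the tail of $u$ above that supremum, satisfies the same one-step recursion as the supremum does for a local equation.

Several ingredients are borrowed. Lemmas~\ref{lem-Cacc} and \ref{lem-DG} adapt the Caccioppoli estimates and the De Giorgi iteration of \cite{DCKP14,DCKP16}. The use of long-range interactions as a coercive term comes from \cite{CCV11,Coz17}; see \cite{Pra23,CN26} for weak Harnack inequalities proved with it. Bounding the capacity by an energy, with the help of a negative power, is the scheme of \cite{GZ77,KLL23}. Our decaying quantity is modeled on the auxiliary sequence in the proof of \cite[Lemma~4.2]{KLW26}. In the converse, testing with a power of the distance to $x_0$ follows \cite{Aik02,AS06}.

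Section~\ref{sec-prelim} fixes notation and lists the standard facts that we quote. Section~\ref{sec-local} treats weak boundary values and the local estimates. Theorem~\ref{thm-main} and Corollary~\ref{cor-main} are proved in Section~\ref{sec-Wiener}, and Theorems~\ref{thm-CDC} and \ref{thm-holder} in Section~\ref{sec-CDC}.

\section{Preliminaries}\label{sec-prelim}

From now on $x_0=0$, and we omit $x_0$ from the notation. We write
\begin{equation*}
D\coloneqq\Omega\cap B_R,\qquad K_r\coloneqq\overline{B_r}\setminus\Omega,\qquad \mathrm{d}\mu\coloneqq|x-y|^{-n-sp}\d x\d y.
\end{equation*}
Unless stated otherwise, positive constants $c$ and $C$ depend only on $n$, $s$, $p$, and $\Lambda$. A \emph{cutoff} is a smooth, compactly supported function with values in $[0,1]$.

For an open set $U$, the norms of $W^{s,p}(U)$ and $V^{s,p}(U)$ are given by
\begin{align*}
\|f\|_{W^{s,p}(U)}^p&\coloneqq\|f\|_{L^p(U)}^p+[f]_{W^{s,p}(U)}^p,\qquad [f]_{W^{s,p}(U)}^p\coloneqq\iint_{U\times U}|f(x)-f(y)|^p\d\mu,\\
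\|f\|_{V^{s,p}(U)}^p&\coloneqq\|f\|_{L^p(U)}^p+\iint_{U\times\R^n}|f(x)-f(y)|^p\d\mu,
\end{align*}
and we abbreviate $[f]\coloneqq[f]_{W^{s,p}(\R^n)}$. The closure of $C_c^\infty(D)$ in $V^{s,p}(D)$ is denoted by $V_0^{s,p}(D)$. On functions that vanish outside $D$, the norms of $V^{s,p}(D)$ and $W^{s,p}(\R^n)$ are equivalent. For $f\in V^{s,p}(D)$, the quantity
\begin{equation*}
\Tail(f;r)\coloneqq\left(r^{sp}\int_{\R^n\setminus B_r}\frac{|f(x)|^{p-1}}{|x|^{n+sp}}\d x\right)^{1/(p-1)}
\end{equation*}
is finite.

We recall three standard inequalities. By the Sobolev embedding \cite[Theorems~6.7, 6.10, and 8.2]{DNPV12}, there is $\chi=\chi(n,s,p)>1$ such that
\begin{equation}\label{eq-Sob}
\|f\|_{L^{p\chi}(B_\rho)}\leq C\|f\|_{W^{s,p}(B_\rho)},
\end{equation}
uniformly for $\rho$ in compact subsets of $(0,\infty)$. If $sp>n$, the left side can be replaced by $\|f\|_{L^\infty(B_\rho)}$. Next, $\int_{\R^n\setminus F}|x-y|^{-n-sp}\d y\geq c|F|^{-sp/n}$ for all $x$ and all sets $F$ of finite measure \cite[Lemma~6.1]{DNPV12}. Hence
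\begin{equation}\label{eq-Poin}
\int_{\R^n}|f|^p\d x\leq C|F|^{sp/n}[f]^p\quad\text{if $f=0$ a.e.\ outside $F$}.
\end{equation}
Finally, a Lipschitz function $\eta\colon\R^n\to[0,1]$ satisfies
\begin{equation}\label{eq-cutoff}
\int_{\R^n}\frac{|\eta(x)-\eta(y)|^p}{|x-y|^{n+sp}}\d x\leq C\left(1+\|\nabla\eta\|_\infty^p\right)\quad\text{for all }y.
\end{equation}
Consequently, multiplication by $\eta$ is bounded on $V^{s,p}(D)$. If $\eta$ has compact support in $B_\rho$, it is also bounded from $W^{s,p}(B_\rho)$ to $W^{s,p}(\R^n)$.

\begin{definition}
We call $u\in V^{s,p}(D)$ a \emph{weak solution} of $\mathcal Lu=0$ in $D$ if
\begin{equation}\label{eq-weak}
\int_{\R^n}\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))k(x,y)\d x\d y=0
\end{equation}
for all $\varphi\in C_c^\infty(D)$.
\end{definition}

By H\"older's inequality, the integral converges absolutely and vanishes for every $\varphi\in V_0^{s,p}(D)$. We may add a constant to $u$ or multiply it by one. We may also dilate, since the rescaled kernel again satisfies \eqref{eq-k}.

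\begin{definition}
For a compact subset $K$ of an open set $U$, we set
\begin{equation*}
\capa(K,U)\coloneqq\inf\left\{[\phi]^p:\phi\in C_c^\infty(U),\ \phi\geq1\text{ on }K\right\}.
\end{equation*}
\end{definition}

The capacity is homogeneous of degree $n-sp$ under dilations. As $\varepsilon\to0$, the capacity $\capa(\overline{B_\varepsilon},B_1)$ is comparable to $\varepsilon^{n-sp}$ if $sp<n$, and to $|\log\varepsilon|^{1-p}$ if $sp=n$ \cite[Lemma~2.17]{KLL23}. We need only the consequence
\begin{equation}\label{eq-point}
\lim_{\varepsilon\to0}\capa(\overline{B_\varepsilon},B_1)=0\quad\text{if }sp\leq n.
\end{equation}

\begin{lemma}\label{lem-Theta}
We have $\Theta(r)\leq C$ for all $r>0$, and $\Theta(r)\leq C\Theta(\rho)$ whenever $r\leq\rho\leq16r$.
\end{lemma}

\begin{proof}
Scale to $r=1$, and fix a cutoff $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $\overline{B_1}$. Then $\Theta(1)^{p-1}\leq[\zeta]^p$. If $\phi$ is admissible for $(K_\rho,B_{2\rho})$, then $\zeta\phi$ is admissible for $(K_1,B_2)$, and $[\zeta\phi]\leq C[\phi]$ by \eqref{eq-cutoff} and \eqref{eq-Poin}.
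\end{proof}

\section{Localized Dirichlet problems}\label{sec-local}

\subsection{Weak Dirichlet values}

All test functions below are justified by the following lemma.

\begin{lemma}\label{lem-V0}
A function $f\in V^{s,p}(D)$ belongs to $V_0^{s,p}(D)$ in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $|f|\leq|h|$ a.e.\ for some $h\in V_0^{s,p}(D)$;
\item $f$ vanishes outside $D$ and is continuous at each point of $\partial D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), take $h_j\in C_c^\infty(D)$ converging to $h$, and put $f_j=\max\{-|h_j|,\min\{f,|h_j|\}\}$. In case (ii), put $f_j=(f-1/j)_+-(-f-1/j)_+$. In both cases $f_j$ has compact support in $D$, so $f_j\in V_0^{s,p}(D)$ by mollification. The sequence is bounded in this reflexive space and converges to $f$ in $L^p(\R^n)$.
\end{proof}

\begin{definition}\label{def-DP}
Let $u,g\in V^{s,p}(D)$ and $0<r\leq R$.
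\begin{enumerate}[(a)]
\item Following \cite{KLW26}, $u$ is a \emph{weak solution to \eqref{eq-DP}} if it is a weak solution of $\mathcal Lu=0$ in $D$, and $u-g$ is a limit in $V^{s,p}(D)$ of Lipschitz functions whose supports are compact and disjoint from $B_R\setminus\Omega$.
\item For $l\in\R$, we say that $u\leq l$ \emph{weakly on} $B_r\setminus\Omega$ if $\eta(u-l)_+\in V_0^{s,p}(D)$ for every cutoff $\eta\in C_c^\infty(B_r)$.
\end{enumerate}
\end{definition}

Property (b) implies $u\leq l$ a.e.\ in $B_r\setminus\Omega$, and by Lemma~\ref{lem-V0}(i) it persists when $l$ is increased.

The modulus $\omega_g$ involves pointwise values of $g$, while Definition~\ref{def-DP} sees $g$ only almost everywhere. Throughout the paper, the two are understood to be consistent: for $0<r\leq R$, $l\in\R$, and either sign,
\begin{equation}\label{eq-convention}
\pm g\leq l\text{ on }K_r\quad\Longrightarrow\quad\pm g\leq l\text{ weakly on }B_r\setminus\Omega.
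\end{equation}
The same passage is made at the start of the proof of \cite[Theorem~1.4]{KLW26}. By Lemma~\ref{lem-V0}(ii), it is automatic when $g$, as a function on $B_R$, is continuous at the points of $B_R\setminus\Omega$. It is also automatic when $V_0^{s,p}(D)$ contains all functions in $V^{s,p}(D)$ that vanish a.e.\ outside $D$. It cannot be omitted: for $sp>n$, the choice $\Omega=\R^n\setminus\{0\}$, $g=\mathbf 1_{\{0\}}$, $u=0$ would contradict \eqref{eq-b} and \eqref{eq-main}.

Let $u$ be a weak solution to \eqref{eq-DP}, and let $\eta\in C_c^\infty(B_R)$ be a cutoff. Multiplying the approximating functions in Definition~\ref{def-DP}(a) by $\eta$ shows that $\eta(u-g)\in V_0^{s,p}(D)$. Since $(u-l)_+\leq|u-g|+(g-l)_+$, Lemma~\ref{lem-V0}(i) and \eqref{eq-convention} give
\begin{equation}\label{eq-weak-bound}
\pm(u-g(0))\leq\omega_g(r)\quad\text{weakly on }B_r\setminus\Omega,\qquad0<r\leq R.
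\end{equation}
This is the only way in which $g$ enters the estimates.

\subsection{Local estimates up to the boundary}

In the next two lemmas, $u\in V^{s,p}(D)$ is a weak solution of $\mathcal Lu=0$ in $D$, and $0<r\leq R$.

\begin{lemma}[Caccioppoli inequality]\label{lem-Cacc}
Suppose that $u\leq l$ weakly on $B_r\setminus\Omega$. Let $\Phi\colon\R\to[0,\infty)$ be convex and Lipschitz, with $\Phi=0$ on $(-\infty,l]$, and let $\eta\in C_c^\infty(B_r)$ be a cutoff. Write $\delta=u(x)-u(y)$. Then
\begin{multline*}
\iint_{\{\delta>0\}}\delta^{p-1}\bigl(\Phi(u(x))-\Phi(u(y))\bigr)\eta(x)^p\d\mu\\
\leq C\iint_{\{\delta>0\}}\Phi(u(y))\left(\delta+\frac{\Phi(u(y))}{\Phi'(u(y))}\right)^{p-1}\bigl(\eta(y)-\eta(x)\bigr)_+^p\d\mu.
\end{multline*}
Here $\Phi'$ is the right derivative, and the last integrand is zero where $\Phi(u(y))=0$.
\end{lemma}

\begin{proof}
The function $\varphi=\eta^p\Phi(u)$ is bounded by a multiple of $\eta(u-l)_+$, so it belongs to $V_0^{s,p}(D)$. By \eqref{eq-weak} and the symmetry of $k$,
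\begin{equation}\label{eq-tested}
\iint_{\{\delta>0\}}\delta^{p-1}(\varphi(x)-\varphi(y))k(x,y)\d x\d y=0.
\end{equation}
Fix $x,y$ with $\delta>0$, and put $a=\Phi(u(x))$ and $b=\Phi(u(y))$. Then $a\geq b$ and
\begin{equation*}
\varphi(x)-\varphi(y)=(a-b)\eta(x)^p-b\bigl(\eta(y)^p-\eta(x)^p\bigr).
\end{equation*}
If $b>0$, convexity gives $a-b\geq\delta\,\Phi'(u(y))>0$. The convexity of $t\mapsto t^p$ gives
\begin{equation*}
\eta(y)^p-\eta(x)^p\leq\varepsilon\eta(x)^p+C\varepsilon^{1-p}\bigl(\eta(y)-\eta(x)\bigr)_+^p\quad\text{for }0<\varepsilon\leq1.
\end{equation*}
We choose $\varepsilon=(a-b)/(2a)$, for which
\begin{equation*}
b\varepsilon\leq\frac{a-b}2\qquad\text{and}\qquad\frac\delta\varepsilon=2\delta+\frac{2\delta b}{a-b}\leq2\delta+\frac{2b}{\Phi'(u(y))}.
\end{equation*}
It follows that
\begin{equation*}
\delta^{p-1}(\varphi(x)-\varphi(y))\geq\frac12\delta^{p-1}(a-b)\eta(x)^p-Cb\left(\delta+\frac b{\Phi'(u(y))}\right)^{p-1}\bigl(\eta(y)-\eta(x)\bigr)_+^p,
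\end{equation*}
and this is trivially true if $b=0$. Insert it into \eqref{eq-tested} and use \eqref{eq-k}.
\end{proof}

\begin{lemma}[De Giorgi lemma]\label{lem-DG}
For $\kappa\in(0,1)$ and $H>0$, there is $\varepsilon=\varepsilon(n,s,p,\Lambda,\kappa,H)\in(0,1)$ with the following property. If $u\leq0$ weakly on $B_r\setminus\Omega$,
\begin{equation*}
\Tail(u_+;r)\leq H,\qquad\text{and}\qquad\int_{B_r}u_+^p\d x\leq\varepsilon r^n,
\end{equation*}
then $u\leq1$ a.e.\ in $B_{\kappa r}$.
\end{lemma}

\begin{proof}
Scale to $r=1$. In this proof, constants may also depend on $\kappa$ and $H$. Put
\begin{equation*}
\rho_j=\kappa+(1-\kappa)2^{-j},\qquad t_j=1-2^{-j},\qquad a_j=\int_{B_{\rho_j}}(u-t_j)_+^p\d x.
\end{equation*}
Fix $j\geq0$ and let $w=(u-t_{j+1})_+$. Since $u-t_j>2^{-j-1}$ wherever $w>0$,
\begin{equation}\label{eq-Cheb}
\int_{B_{\rho_j}}\left(w^p+w+\mathbf 1_{\{w>0\}}\right)\mathrm{d}x\leq C2^{jp}a_j.
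\end{equation}
Let $\eta$ be a cutoff supported in $B_{(\rho_j+\rho_{j+1})/2}$, with $\eta=1$ on $B_{\rho_{j+1}}$ and $|\nabla\eta|\leq C2^j$. Lemma~\ref{lem-Cacc} with $\Phi(t)=(t-t_{j+1})_+$ gives
\begin{align*}
[w]_{W^{s,p}(B_{\rho_{j+1}})}^p&\leq C\iint_{\{u(x)>u(y)\}}w(y)w(x)^{p-1}\bigl(\eta(y)-\eta(x)\bigr)_+^p\d\mu\\
&\leq C2^{jp}\int_{B_{\rho_j}}w^p\d x+C2^{j(n+sp)}\int_{B_{\rho_j}}w\d y\int_{\R^n\setminus B_\kappa}\frac{u_+(x)^{p-1}}{|x|^{n+sp}}\d x.
\end{align*}
Here we used $w(y)\leq w(x)$ and \eqref{eq-cutoff} for $x\in B_{\rho_j}$, and $|x-y|\geq c2^{-j}|x|$ for $x\notin B_{\rho_j}$. The last integral is at most $C$ by the hypotheses. With $\nu=1-1/\chi$, H\"older's inequality, \eqref{eq-Sob}, and \eqref{eq-Cheb} now yield
\begin{equation*}
a_{j+1}\leq\|w\|_{L^{p\chi}(B_{\rho_{j+1}})}^p\,|B_{\rho_j}\cap\{w>0\}|^\nu\leq C_0^{j+1}a_j^{1+\nu}
\end{equation*}
for some $C_0>1$. For $\varepsilon=C_0^{-(1+\nu)/\nu^2}$, induction gives $a_j\leq\varepsilon C_0^{-j/\nu}\to0$.
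\end{proof}

Let $u$ be a weak solution to \eqref{eq-DP} with $g(0)=0$. In view of \eqref{eq-weak-bound}, Lemma~\ref{lem-DG} with $H=1$ applies to $(\pm u-\omega_g(R))/N$ for every $N>\varepsilon^{-1/p}\mathcal A_u(R)$. Therefore
\begin{equation}\label{eq-bdd}
\esssup_{B_{\kappa R}}|u|\leq\omega_g(R)+C(n,s,p,\Lambda,\kappa)\,\mathcal A_u(R).
\end{equation}

\section{Quantitative Wiener modulus}\label{sec-Wiener}

For a weak solution $u\in V^{s,p}(D)$ of $\mathcal Lu=0$ in $D$, we set
\begin{equation*}
M(r)\coloneqq\esssup_{B_r}u_+,\qquad T(r)\coloneqq\Tail\bigl((u-M(r))_+;r\bigr).
\end{equation*}
The following estimate corresponds to \cite[Lemma~4.1]{KLW26}. We prove it directly from Lemmas~\ref{lem-Cacc} and \ref{lem-DG}.

\begin{lemma}[Boundary capacitary estimate]\label{lem-cap-est}
Let $4r\leq R$ and $l\geq0$. If $u\leq l$ weakly on $B_{4r}\setminus\Omega$ and $M(4r)<\infty$, then
\begin{equation*}
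\Theta(r)\bigl(M(4r)-l\bigr)\leq C\bigl(M(4r)-M(r)+T(4r)\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Scale to $r=1$ and write $M=M(4)$. By homogeneity in $(u,l)$, it suffices to assume
\begin{equation}\label{eq-normal}
M-M(1)+T(4)<1
\end{equation}
and to prove $\Theta(1)(M-l)\leq C$. Since $\Theta$ is bounded, we may also assume $M-l\geq2$. Put
\begin{equation*}
m=M+1-l,\qquad v=\min\{M+1-u,m\}=m-(u-l)_+,
\end{equation*}
so that $1\leq v\leq m$ a.e.\ in $B_4$. Our goal is the bound $\capa(K_1,B_2)\leq Cm^{1-p}$.

We first rewrite Lemma~\ref{lem-Cacc} in terms of $v$. Let $f$ be smooth and convex on $[1,m]$, with $f'<0$ and $f(m)=0$. Let $\eta\in C_c^\infty(B_\rho)$, $\rho\leq3$, be a cutoff with $|\nabla\eta|\leq C$. We claim that
\begin{equation}\label{eq-Df}
\begin{split}
\mathcal D(f,\eta)&\coloneqq\iint_{B_3\times B_3}\bigl(v(y)-v(x)\bigr)_+^{p-1}\bigl(f(v(x))-f(v(y))\bigr)\eta(x)^p\d\mu\\
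&\leq C\int_{B_\rho}f(v)\left(v+\frac{f(v)}{|f'(v)|}\right)^{p-1}\mathrm{d}y.
\end{split}
\end{equation}
Apply Lemma~\ref{lem-Cacc} with $\Phi(t)=f(M+1-t)$ on $[l,M]$, extended by zero to the left and by its tangent line to the right. Then $\Phi(u)=f(v)$ a.e.\ in $B_4$, and the left side in the lemma is at least $\mathcal D(f,\eta)$. On the right side, only points $y\in B_\rho$ with $u(y)>l$ contribute, and for these $\delta\leq v(y)+(u(x)-M)_+$. Since $(u-M)_+$ vanishes in $B_4$,
\begin{equation*}
\int_{\R^n}\frac{(u(x)-M)_+^{p-1}}{|x-y|^{n+sp}}\d x\leq CT(4)^{p-1}\leq Cv(y)^{p-1}.
\end{equation*}
Integrating in $x$ with this bound and \eqref{eq-cutoff} proves \eqref{eq-Df}.

\medskip
\emph{Step 1. The set $E=B_2\cap\{v<3\}$ satisfies $|E|\geq c$.}
Let $w=u-M+2$. Then $w\leq0$ weakly on $B_2\setminus\Omega$, because $M-2\geq l$. Also $w_+\leq2+(u-M)_+$, so \eqref{eq-normal} gives $\Tail(w_+;2)\leq C$. On the other hand, $M(1)>M-1\geq1$, and hence $\esssup_{B_1}w>1$. By Lemma~\ref{lem-DG}, we must have $\int_{B_2}w_+^p\d x\geq c$. The claim follows because $w_+\leq2\cdot\mathbf 1_E$ a.e.\ in $B_2$.

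\medskip
\emph{Step 2. Integrability above the exponent $p-1$.}
Define $\gamma\in(0,p-1)$ by
\begin{equation*}
\chi(p-1-\gamma)=(1+\gamma)(p-1).
\end{equation*}
Take $f_1(t)=t^{-\gamma}-m^{-\gamma}$ and a cutoff $\eta_1\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Since $f_1(t)\leq t^{-\gamma}$ and $f_1(t)/|f_1'(t)|\leq t/\gamma$, estimate \eqref{eq-Df} gives
\begin{equation*}
\mathcal D(f_1,\eta_1)\leq C\int_{B_3}v^{p-1-\gamma}\d y.
\end{equation*}
For $x\in E$ and $y\in B_3$ with $v(y)\geq6$, the integrand of $\mathcal D(f_1,\eta_1)$ is at least $cv(y)^{p-1}$, and $|x-y|\leq5$. Thus Step~1 and Young's inequality give
\begin{equation*}
\int_{B_3}v^{p-1}\d y\leq C+C\,\mathcal D(f_1,\eta_1)\leq C+\frac12\int_{B_3}v^{p-1}\d y.
\end{equation*}
As $v$ is bounded in $B_3$, we conclude that $\int_{B_3}v^{p-1}\d y\leq C$, and then that $\mathcal D(f_1,\eta_1)\leq C$.

Let $\sigma=(p-1-\gamma)/p$. For $1\leq a<b\leq m$, H\"older's inequality gives
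\begin{equation*}
(b^\sigma-a^\sigma)^p=\left(\sigma\int_a^bt^{-(1+\gamma)/p}\d t\right)^p\leq C(b-a)^{p-1}\bigl(f_1(a)-f_1(b)\bigr).
\end{equation*}
Hence $\|v^\sigma\|_{W^{s,p}(B_2)}\leq C$. By \eqref{eq-Sob} and the choice of $\gamma$,
\begin{equation}\label{eq-higher}
\int_{B_2}v^{(1+\gamma)(p-1)}\d y\leq C.
\end{equation}

\medskip
\emph{Step 3. The capacity bound.}
Take $f_2(t)=f_1(t)+1-t/m$ and a cutoff $\eta_2\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. We have
\begin{equation*}
f_2\leq2,\qquad|f_2'|\geq1/m,\qquad|f_2'(t)|\geq\gamma t^{-1-\gamma}.
\end{equation*}
Therefore \eqref{eq-Df} and \eqref{eq-higher} give
\begin{equation*}
\frac1{2m}[v]_{W^{s,p}(B_{3/2})}^p\leq\mathcal D(f_2,\eta_2)\leq C\int_{B_2}v^{(1+\gamma)(p-1)}\d y\leq C.
\end{equation*}
Since also $v^p\leq mv^{p-1}$ in $B_{3/2}$, we obtain $\|v\|_{W^{s,p}(B_{3/2})}^p\leq Cm$.

Fix a cutoff $\zeta\in C_c^\infty(B_{3/2})$ equal to $1$ on $\overline{B_1}$, and take $\phi_j\in C_c^\infty(D)$ converging to $\zeta(u-l)_+$ in $W^{s,p}(\R^n)$. The functions $\zeta-\eta_2\phi_j/m$ lie in $C_c^\infty(B_2)$, equal $1$ on $K_1$, and converge to $\zeta v/m$ in $W^{s,p}(\R^n)$. Hence
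\begin{equation*}
\capa(K_1,B_2)\leq m^{-p}[\zeta v]^p\leq Cm^{-p}\|v\|_{W^{s,p}(B_{3/2})}^p\leq Cm^{1-p}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume $g(0)=0$. It is enough to estimate $M(r)$, since the same argument applies to $-u$. Write $\omega=\omega_g$. By \eqref{eq-bdd} and H\"older's inequality,
\begin{equation}\label{eq-start}
M(R/4)+T(R/4)\leq M(R/4)+\Tail(u;R/4)\leq C\bigl(\omega(R)+\mathcal A_u(R)\bigr).
\end{equation}

\medskip
\emph{Step 1. The recursion.}
Let $r\leq R/16$ and $d=M(4r)-M(r)\geq0$. For every $\varepsilon>0$ we have
\begin{equation*}
\Tail(h_1+h_2;r)\leq(1+\varepsilon)\Tail(h_1;r)+C_\varepsilon\Tail(h_2;r).
\end{equation*}
This follows from $(a+b)^\beta\leq(1+\varepsilon)a^\beta+C_{\beta,\varepsilon}b^\beta$ for $a,b\geq0$, used with $\beta=p-1$ and $\beta=1/(p-1)$. Now $(u-M(r))_+\leq(u-M(4r))_++d$. The first term on the right vanishes in $B_{4r}$, so its tail at radius $r$ equals $4^{-sp/(p-1)}T(4r)$. Consequently,
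\begin{equation*}
T(r)\leq qT(4r)+C_1d,\qquad\text{where }q=2^{-sp/(p-1)}<1.
\end{equation*}
Define $Y\coloneqq M+T/(2C_1)$. Then
\begin{equation*}
Y(4r)-Y(r)\geq\frac d2+\frac{1-q}{2C_1}T(4r)\geq c_1\Theta(r)\bigl(Y(4r)-\omega(4r)\bigr).
\end{equation*}
The last inequality is Lemma~\ref{lem-cap-est} with $l=\omega(4r)$, which applies by \eqref{eq-weak-bound}, together with $\Theta\leq C$. Since $1-t\leq e^{-t}$, we arrive at
\begin{equation}\label{eq-rec}
Y(r)\leq e^{-c_1\Theta(r)}Y(4r)+c_1\Theta(r)\omega(4r).
\end{equation}

\medskip
\emph{Step 2. Summation.}
Let $I(\rho)=\int_\rho^R\Theta(\tau)\frac{\mathrm{d}\tau}\tau$. By Lemma~\ref{lem-Theta}, we can fix $c>0$ such that $c\,(I(r/4)-I(r))\leq c_1\Theta(r)$ for all $r\leq R$. For $4r\leq\rho\leq16r\leq R$, we also have
\begin{equation*}
\Theta(r)\leq C\Theta(\rho),\qquad I(r/4)\leq I(\rho)+C,\qquad\omega(4r)\leq\omega(\rho).
\end{equation*}
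In terms of $Z(r)=e^{cI(r/4)}Y(r)$, inequality \eqref{eq-rec} therefore gives
\begin{equation*}
Z(r)\leq Z(4r)+C\int_{4r}^{16r}e^{cI(\rho)}\omega(\rho)\Theta(\rho)\frac{\mathrm{d}\rho}\rho\qquad\text{for }r\leq R/16.
\end{equation*}
We sum this over the radii $r_j=4^{-j-1}R$, $1\leq j\leq i$. With \eqref{eq-start}, we obtain for every $i\geq0$
\begin{equation*}
Z(r_i)\leq C\bigl(\omega(R)+\mathcal A_u(R)\bigr)+C\int_{4r_i}^Re^{cI(\rho)}\omega(\rho)\Theta(\rho)\frac{\mathrm{d}\rho}\rho.
\end{equation*}
Given $r<R/4$, choose $i$ with $r_i/4<r\leq r_i$. Then $M(r)\leq Y(r_i)\leq e^{-cI(4r)}Z(r_i)$, and \eqref{eq-main} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
For every $c>0$, the fundamental theorem of calculus gives
\begin{equation}\label{eq-FTC}
\int_{4r}^R\exp\left(-c\int_{4r}^\rho\Theta(\tau)\frac{\mathrm{d}\tau}\tau\right)\Theta(\rho)\frac{\mathrm{d}\rho}\rho\leq\frac1c.
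\end{equation}
Use this and $\omega_g(\rho)\leq\omega_g(R)$ in \eqref{eq-main}.
\end{proof}

\section{Capacity density condition}\label{sec-CDC}

\begin{proof}[Proof of Theorem~\ref{thm-holder}]
Let $c$ be half of the constant in the exponents of \eqref{eq-main}, and put $\beta=\min\{\alpha,c\theta_0\}<1$. For $r\geq R/4$, the estimate follows from \eqref{eq-bdd}. For $r<R/4$ and $4r\leq\rho\leq R$, conditions \eqref{eq-CDC} and \eqref{eq-g} give
\begin{equation*}
\omega_g(\rho)\exp\left(-c\int_{4r}^\rho\Theta(\tau)\frac{\mathrm{d}\tau}\tau\right)\leq L\rho^\alpha\left(\frac{4r}\rho\right)^\beta\leq4LR^\alpha\left(\frac rR\right)^\beta.
\end{equation*}
By \eqref{eq-FTC}, the first term in \eqref{eq-main} is thus at most $CLR^\alpha(r/R)^\beta$. The exponential in the second term is at most $4(r/R)^\beta$, and $\omega_g(R)\leq LR^\alpha$.
\end{proof}

For the converse we use the energy
\begin{equation*}
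\mathcal E(f)\coloneqq\int_{\R^n}\int_{\R^n}|f(x)-f(y)|^pk(x,y)\d x\d y.
\end{equation*}
Let $g\in V^{s,p}(D)$ have finite energy. By \eqref{eq-Poin} and the direct method, $\mathcal E$ has a minimizer in $g+V_0^{s,p}(D)$. The Euler--Lagrange equation shows that it is a weak solution to \eqref{eq-DP}. Moreover, the convexity of $|t|^p$, applied to each pair $(x,y)$, gives
\begin{equation}\label{eq-submod}
\mathcal E(\max\{f,h\})+\mathcal E(\min\{f,h\})\leq\mathcal E(f)+\mathcal E(h).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-CDC}]
Theorem~\ref{thm-holder} shows that (a) implies (b), with $\alpha_0=\min\{1/2,c\theta_0\}$.

For the converse, suppose first that $sp>n$. By the $L^\infty$ form of \eqref{eq-Sob} and by \eqref{eq-Poin}, every $\phi\in C_c^\infty(B_2)$ with $\phi(0)\geq1$ satisfies $[\phi]\geq c$. Since $0\notin\Omega$, scaling gives $\Theta\geq c$, so (a) always holds.

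Now let $sp\leq n$, scale to $R=1$, and assume the property in (b) for one exponent $\alpha$. From here on, constants may also depend on $\kappa$, $\alpha$, and the constant in \eqref{eq-b}. We use the continuous datum $g(x)=\min\{|x|,1\}^\alpha$, which satisfies \eqref{eq-g} with $L=1$. It has finite energy, because
\begin{equation*}
1-g(x)=\sum_{j\geq0}2^{-j\alpha}h(2^jx),\qquad h(x)=\bigl(1-\max\{|x|,1/2\}^\alpha\bigr)_+,
\end{equation*}
where $h$ is Lipschitz with compact support, and $[h(2^j\,\cdot)]\leq[h]$ since $sp\leq n$.

Let $u$ minimize $\mathcal E$ in $g+V_0^{s,p}(D)$. By truncation and Lemma~\ref{lem-V0}(i), we may assume $0\leq u\leq1$. Then \eqref{eq-b} gives $u\leq Cr^\alpha$ a.e.\ in $B_r$ for $r\leq\kappa$. Hence $\lambda(t)\coloneqq|\{u<t\}|$ satisfies
\begin{equation}\label{eq-lower}
\lambda(t)\geq ct^{n/\alpha}\quad\text{for }0<t\leq1.
\end{equation}
Also $\lambda(1)\leq|B_1|$, since $u=1$ a.e.\ outside $B_1$.

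\medskip
\emph{Step 1.} We show that, for $0<r\leq1$, $t=r^\alpha$, and $\rho>r$,
\begin{equation}\label{eq-level}
\lambda(t/2)\leq C\bigl(\lambda(t)+\rho^n\bigr)^{sp/n}\capa(K_r,B_\rho).
\end{equation}
Let $\phi$ be admissible for $(K_r,B_\rho)$, and put $\psi=t(1-\phi_+)$. We have $\psi\leq0\leq g$ on $K_r$ and $\psi\leq t\leq g$ outside $B_r$. So $\psi\leq g$ outside $D$, and $(\psi-g)_+\in V_0^{s,p}(D)$ by Lemma~\ref{lem-V0}(ii). Since $(\psi-u)_+\leq(\psi-g)_++|u-g|$, Lemma~\ref{lem-V0}(i) shows that $\max\{u,\psi\}\in g+V_0^{s,p}(D)$. The minimality of $u$ and \eqref{eq-submod} now give
\begin{equation*}
\mathcal E(\min\{u,\psi\})\leq\mathcal E(\psi)\leq\Lambda t^p[\phi]^p.
\end{equation*}
The function $w=t-\min\{u,\psi\}=\max\{t-u,t\phi_+\}$ is at least $t/2$ on $\{u<t/2\}$ and vanishes outside $\{u<t\}\cup B_\rho$. Applying \eqref{eq-Poin} to $w$ and taking the infimum over $\phi$ proves \eqref{eq-level}.

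\medskip
\emph{Step 2.} We show by induction that $\lambda(t)\leq Nt^{n/\alpha}$ for $t=1,\frac12,\frac14,\dots$, provided that $N$ is a large constant. For $t=1$ this holds if $N\geq|B_1|$. If it holds for $t=r^\alpha$, then \eqref{eq-level} with $\rho=N^{1/n}r$ gives
\begin{equation*}
\lambda(t/2)\leq C\rho^{sp}\capa(\overline{B_r},B_\rho)=CNt^{n/\alpha}\capa\bigl(\overline{B_{N^{-1/n}}},B_1\bigr).
\end{equation*}
By \eqref{eq-point}, we can choose $N$, independently of $t$, so that the right side is at most $N(t/2)^{n/\alpha}$. This completes the induction.

\medskip
Since $\lambda$ is nondecreasing, it follows that $\lambda(r^\alpha)\leq Cr^n$ for all $0<r\leq1$. Combining this with \eqref{eq-lower} and with \eqref{eq-level} for $\rho=2r$, we find
\begin{equation*}
cr^n\leq Cr^{sp}\capa(K_r,B_{2r})\quad\text{for all }0<r\leq1,
\end{equation*}
which is \eqref{eq-CDC}.
\end{proof}

We close by showing that the restriction $\kappa<1$ is necessary.

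\begin{example}[Failure of \eqref{eq-b} at $r=R$]\label{ex-endpoint}
Let $sp<n$, $\Omega=\{x_1>0\}$, and $R=1$. By \eqref{eq-Poin}, condition \eqref{eq-CDC} holds for $\Omega$ at $0$ and for the half-ball $D$ at $e_1$, with any radius. Take a cutoff $\eta\in C_c^\infty(B_1)$ with $\eta(0)=1$. For $0<\varepsilon<1$, let $g_\varepsilon(x)=\eta((x-e_1)/\varepsilon)$, and let $u_\varepsilon$ minimize $\mathcal E$ in $g_\varepsilon+V_0^{s,p}(D)$.

Then $g_\varepsilon=0$ on $K_1$, so we may take $L=0$. Moreover, $u_\varepsilon$ vanishes outside $B_2$ and $[u_\varepsilon]^p\leq C\varepsilon^{n-sp}$. By \eqref{eq-Poin}, $\mathcal A_{u_\varepsilon}(1)\to0$ as $\varepsilon\to0$. However, Theorem~\ref{thm-holder}, applied to $D$ at the point $e_1$ with radius $3$, shows that $\esssup_Du_\varepsilon\geq g_\varepsilon(e_1)=1$ for every $\varepsilon$.
\end{example}

\end{document}
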